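\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{eg}[prp]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[prp]{Remark}

\def\lra{\longrightarrow}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\supp{\textnormal{supp}}
\def\area{\textnormal{area}}
\def\KD{\textnormal{KD}}
\def\d{\textnormal{d}}

\title{Uniformly Approximately Holomorphic Curves\\ and Taming Symplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A taming symplectic form has positive integral over every closed immersed surface whose tangent planes are all close to complex lines. We prove that every nonzero cohomology class which is nonnegative on such surfaces contains a taming symplectic form. This strengthens a theorem of Cattalani, which assumes an area bound for all surfaces that are nearly holomorphic on average. We also find the best constant in the area bound and approximate complex cycles by surfaces that are nearly holomorphic at every point. In dimension at least 6, embedded surfaces suffice for these results. In dimension 4 they do not: we construct a nonempty $C^0$-open set of almost complex structures without closed pseudoholomorphic curves.
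\end{abstract}

\tableofcontents

\section{Introduction}\label{intro_sec}

The simplest obstruction to taming an almost complex structure by a symplectic form is a null-homologous pseudoholomorphic curve. Since taming is an open condition, a sequence of null-homologous surfaces whose tangent planes tend uniformly to complex lines is an obstruction as well. Is there any other? We show that there is not. More precisely, the homology classes of such nearly holomorphic surfaces determine the cone of taming symplectic classes. Following a speculation of Gromov \cite[Section IV, p143]{GrSp}, Cattalani \cite{Cat} described this cone by an area bound for \textit{coarsely holomorphic curves}, whose tangent planes are close to complex lines on average. Whether his results hold for surfaces satisfying a pointwise condition was left open in \cite[Remark 1.9]{Cat}. We settle this question in every dimension, both for immersed and for embedded surfaces.\\

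Throughout, $(X,J)$ is a closed connected almost complex manifold of dimension $2n\geq4$, and $\omega$ is an almost Hermitian form on it, with metric $\omega(\cdot,J\cdot)$. Let $G$ be the bundle of oriented 2-planes in $TX$. We identify a plane with its unit 2-vector, so that a 2-form is a function on $G$. The \textit{K\"ahler defect} of \cite{Cat} is the function $\KD:=1-\omega$ on $G$. It is nonnegative, and its zeros are the complex lines with their complex orientations. Let
$$G_\varepsilon:=\{\Pi\in G:\KD(\Pi)<\varepsilon\}.$$

\begin{dfn}
Let $0<\varepsilon\leq1$. A \textit{uniformly $\varepsilon$-holomorphic curve}, or \textit{$\varepsilon$-curve} for short, is a nonempty closed oriented surface $S$, smoothly immersed in $X$, all of whose tangent planes lie in~$G_\varepsilon$.
\end{dfn}

\begin{eg}
If $J'$ is sufficiently $C^0$-close to $J$, then every closed immersed $J'$-holomorphic curve is an $\varepsilon$-curve. If $\omega$ is closed and integral, Donaldson's construction \cite{Don} yields embedded $\varepsilon$-curves for every $\varepsilon$.
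\end{eg}

\begin{thm}\label{main_thm}
For a class $h\in H^2(X,\R)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The class $h$ contains a symplectic form taming $J$.
\item For some $\varepsilon$ and some $C>0$, every uniformly $\varepsilon$-holomorphic curve $S$ satisfies
\begin{equation}\label{area_eqn}
\area(S)\leq C\langle h,[S]\rangle.
\end{equation}
\item The class $h$ is nonzero and, for some $\varepsilon$, every uniformly $\varepsilon$-holomorphic curve $S$ satisfies $\langle h,[S]\rangle\geq0$.
\end{enumerate}
If $2n\geq6$, it suffices to check (b) or (c) on connected embedded curves.
\end{thm}

\begin{rmk}
The main theorem of \cite{Cat} deduces (a) from (\ref{area_eqn}) for all embedded surfaces on which the average of $\KD$ is less than $\varepsilon$. By the surgery in \cite[Lemma 4.4]{Cat}, that hypothesis implies~(b), so Theorem \ref{main_thm} contains this result. Condition (c) dispenses with the area bound altogether. It also strengthens \cite[Corollary 1.6]{Cat}, where $J$ is assumed to be tamed and $h$ to be strictly positive on all coarsely $\varepsilon$-holomorphic curves.
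\end{rmk}

The next two corollaries answer the question with which we began.

\begin{crl}\label{dichotomy_crl}
If no symplectic form tames $J$, then for every $\varepsilon$ each class in $H_2(X,\Z)$ has a positive multiple represented by a connected $\varepsilon$-curve. In particular, $J$ is tamed if and only if, for some $\varepsilon$, no connected $\varepsilon$-curve is null-homologous.
\end{crl}

\begin{crl}\label{closing_crl}
Let $2n\geq6$ and give the space of smooth almost complex structures on $X$ the $C^0$-topology. The structures having a closed connected embedded pseudoholomorphic curve are dense. The closure of the set of structures having a null-homologous such curve is exactly the set of structures not tamed by any symplectic form.
\end{crl}

Nothing is lost in either $\varepsilon$ or $C$ in passing from (b) to (a).

\begin{thm}\label{sharp_thm}
Let $0<\varepsilon\leq1$, $C>0$, and $h\in H^2(X,\R)$. The bound (\ref{area_eqn}) holds for all $\varepsilon$-curves if and only if, for all $\varepsilon'\in(0,\varepsilon)$ and $C'>C$, the class $h$ contains a symplectic form $\Omega$ with $C'\Omega\geq1$ on~$G_{\varepsilon'}$.
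\end{thm}

This is the whole range of $\varepsilon$ in which an area bound is possible, because a coordinate ball contains tori whose defect is everywhere arbitrarily close to $1$.\\

Sullivan \cite{Sullivan} characterized tameness by means of \textit{complex cycles}. These are the closed 2-currents which are positive on every 2-form that is positive on complex lines. By \cite[Theorem 2]{Cat}, they are limits of multiples of coarsely holomorphic curves. We prove a uniform version, which also controls the distribution of the tangent planes. For an immersed surface $S$ and a continuous function $\Phi$ on $G$, let $\int_S\Phi$ denote the integral of $\Phi(TS)$ with respect to area.

\begin{thm}\label{approx_thm}
Let $\mu$ be a finite positive measure with compact support in $G_\varepsilon$ which vanishes on exact 2-forms. There are connected $\varepsilon$-curves $S_i$, embedded if $2n\geq6$, and numbers $c_i>0$ such that
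$$\lim_{i\to\infty}c_i\int_{S_i}\Phi=\int_G\Phi\,\d\mu\qquad\forall\,\Phi\in C^0(G).$$
In particular, every complex cycle $T$ is a weak limit of currents $c_iS_i$, where $S_i$ is a connected $\varepsilon_i$-curve, embedded if $2n\geq 6$, with $\varepsilon_i\to0$ and $c_i\,\area(S_i)\to T(\omega)$.
\end{thm}

\begin{rmk}
Approximations of closed measures by closed curves go back to Ma\~n\'e \cite{Mane} and Bangert \cite{Bangert}. Rios-Zertuche \cite{RZ} treats cycles of higher dimension, with no pointwise constraint on their tangent planes. Polyhedral chains in Euclidean space with a nearly prescribed distribution of tangent planes are constructed by Burago and Ivanov \cite{BI} and by De Rosa, Lei, and Young \cite{DLY}; the latter authors can keep all faces positively oriented over a fixed plane. The difficulty in Theorem~\ref{approx_thm} is that no part of the surface, however small, may leave $G_\varepsilon$.
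\end{rmk}

The coarsely holomorphic curves of \cite{Cat} are embedded in dimension 4 as well. For uniformly $\varepsilon$-holomorphic curves, this cannot be achieved.

\begin{thm}\label{four_thm}
There is a closed almost complex 4-manifold $(X,J)$ with $H^2(X,\R)=0$ such that no smooth almost complex structure sufficiently $C^0$-close to $J$ admits a nonconstant pseudoholomorphic map from a closed connected Riemann surface. For small $\varepsilon$, it contains no embedded $\varepsilon$-curve.
\end{thm}

On this manifold, (\ref{area_eqn}) holds vacuously for embedded curves, although there is no symplectic form. Thus, the restriction to $2n\geq6$ is necessary in Theorems \ref{main_thm} and \ref{approx_thm} and in Corollary \ref{closing_crl}. We do not decide whether embedded curves suffice in (b) on a 4-manifold already known to be tamed, or whether Corollary \ref{closing_crl} holds in finer topologies.\\

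Section \ref{prelim_sec} sets up notation and studies closed forms that are nonnegative on $G_\varepsilon$. In Section~\ref{main_sec}, we derive Theorems \ref{main_thm}--\ref{approx_thm} and the corollaries from a duality statement, Proposition \ref{key_prp}. Its proof has a geometric half and an analytic half. Section \ref{smoothing_sec} turns cycles made of nearly complex triangles into $\varepsilon$-curves. Section \ref{forms_sec} applies linear programming duality to such triangles and lets their size tend to zero. Theorem \ref{four_thm} is proved in Section \ref{four_sec} by an explicit construction.

\section{Preliminaries}\label{prelim_sec}

We write points of $TX\oplus TX$ as $(x,u,v)$ or $(u,v)$, where $u,v\in T_xX$. The oriented bases of the planes in $G_\varepsilon$ form the open set
$$E_\varepsilon:=\big\{(u,v)\in TX\oplus TX:\omega(u,v)>(1-\varepsilon)|u\wedge v|\big\}.$$
Since $\varepsilon\leq1$, the set $\{v:(u,v)\in E_\varepsilon\}$ is convex for each $u$. A function $\Phi\in C^0(G)$ determines a continuous function on $E_\varepsilon$ by
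$$\Phi(u,v):=|u\wedge v|\,\Phi\big(u\wedge v/|u\wedge v|\big).$$

A \textit{generalized 2-form} is a 2-form whose coefficients are distributions, that is, a current of dimension $2n-2$. Generalized forms compute the real cohomology of $X$ \cite[Chapter IV]{deRham}. A generalized form is exact if and only if it pairs to zero with all smooth closed forms of complementary degree, so weak limits of exact forms are exact. We regard a generalized 2-form $\beta$ as a generalized function on $TX\oplus TX$ which is bilinear and antisymmetric on the fibers. We say that $\beta\leq\Phi$ on $E_\varepsilon$ if $\Phi-\beta$ is nonnegative on every nonnegative test density supported in $E_\varepsilon$.\\

Fix a smooth embedding $X\subset\R^N$ and a smooth retraction $\pi$ of a tubular neighborhood onto~$X$. For small $w\in\R^N$, the map $F_w(x):=\pi(x+w)$ is a diffeomorphism of $X$, which tends smoothly to the identity as $w\to0$. Let $\varrho_\delta\geq0$ be a smooth function on $\R^N$ with integral $1$ and support in $\{|w|<\delta\}$. We use the following version of de Rham's regularization:
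$$R_\delta\beta:=\int_{\R^N}(F_w^*\beta)\,\varrho_\delta(w)\,\d w.$$
This form is smooth, because $w\mapsto F_w(x)$ is a submersion for each $x$. It tends weakly to $\beta$ as $\delta\to0$. If $\beta$ is closed, then $R_\delta\beta$ is closed and cohomologous to $\beta$.

\begin{lmm}\label{reg_lmm}
Suppose $\Phi\in C^0(G)$ and $\beta\leq\Phi$ on $E_\varepsilon$. Let $\varepsilon'<\varepsilon$ and $\eta>0$. Then $R_\delta\beta\leq\Phi+\eta$ on $G_{\varepsilon'}$ for all small $\delta$. If $\Phi=0$, this also holds with $\eta=0$.
\end{lmm}

\begin{proof}
For small $w$, the map $\d F_w$ sends $E_{\varepsilon'}$ into $E_\varepsilon$. Hence, on $E_{\varepsilon'}$,
$$F_w^*\beta(u,v)\leq\Phi(\d F_wu,\d F_wv)\leq\Phi(u,v)+\eta|u\wedge v|.$$
Both claims follow by averaging over $w$.
\end{proof}

A closed form which is nonnegative only on complex lines can be degenerate everywhere. Nonnegativity on $G_\varepsilon$ is much more restrictive.

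\begin{lmm}\label{positive_lmm}
Let $\beta\neq0$ be a closed generalized 2-form with $\beta\geq0$ on $E_\varepsilon$. Then the class of $\beta$ contains a symplectic form taming $J$. In particular, $\beta$ is not exact.
\end{lmm}

\begin{proof}
By Lemma \ref{reg_lmm}, after decreasing $\varepsilon$ we may assume that $\beta$ is smooth. We first observe that
\begin{equation}\label{vanish_eqn}
(x,u,v)\in E_\varepsilon,\quad\beta_x(u,v)=0\qquad\Longrightarrow\qquad\beta_x=0.
\end{equation}
Indeed, the linear function $\beta_x(\cdot,v)$ has a local minimum at $u$, so it vanishes. For every $u'$ near $u$, the linear function $\beta_x(u',\cdot)$ then has a local minimum at $v$, so it vanishes too.\\

Suppose $\supp(\beta)\neq X$. As $X$ is connected, some convex chart contains a round open ball $U$ on which $\beta=0$, together with a point of $\partial U\cap\supp(\beta)$. Take this point as the origin, and let $e$ be the inward unit normal there. Since $n\geq2$, the hyperplane $T_0\partial U$ contains a complex line $L$. Consider the disk
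$$D:=\big\{z+\sigma\rho^{-1}|z|^2e:z\in L,\ |z|\leq\rho\big\}.$$
Its slope over $L$ is at most $2\sigma$. If first $\sigma>0$ and then $\rho>0$ are chosen small, its tangent planes lie in $G_\varepsilon$ and its boundary lies in $U$. The same is true of each small translate $D+y$. The boundary of $D+y$ bounds a chain in $U$, so $\int_{D+y}\beta=0$. The integrand is nonnegative, so $\beta_y=0$ by (\ref{vanish_eqn}). Thus $\beta$ vanishes near the origin, which is a contradiction.\\

The open set $\{\beta\neq0\}$ is therefore dense, and $\beta>0$ on the planes of $G_\varepsilon$ over it. As the maps $w\mapsto F_w(x)$ are open, $R_\delta\beta$ is positive on every complex line when $\delta$ is small. It is the required symplectic form. The last claim follows from Stokes' Theorem.
\end{proof}

We conclude with a standard fact.

\begin{lmm}\label{perturb_lmm}
An embedded $\varepsilon$-curve $S$ is $J'$-holomorphic for a smooth almost complex structure $J'$ with $\|J'-J\|_{C^0}\leq c\sqrt\varepsilon$, where $c$ is a universal constant.
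\end{lmm}

\begin{proof}
Let $j$ be the positive quarter turn on $TS$ and define $A:TS\lra TX|_S$ by $Au=\frac12(u-Jju)$. Then $Aj=JA$. For a unit vector $u\in TS$,
$$|Au-u|^2=\tfrac14|Ju-ju|^2=\tfrac12\KD(TS)<\varepsilon/2.$$
Extend $A$ by the identity on the normal bundle, and then, by parallel transport and a cutoff, to an automorphism of $TX$ with $\|A-1\|\leq\sqrt{\varepsilon/2}$. Take $J'=A^{-1}JA$.
\end{proof}

\section{Proofs of the Main Results}\label{main_sec}

Sullivan's application of the Hahn--Banach Theorem \cite{Sullivan} produces a differential form from an inequality that holds on all cycles directed by a cone. The next proposition shows that, for the cone over $G_\varepsilon$, it is enough to test the inequality on smooth closed surfaces. It is proved in Section~\ref{forms_sec}.

\begin{prp}\label{key_prp}
Let $\Phi\in C^0(G)$ satisfy $\int_S\Phi\geq0$ for every $\varepsilon$-curve $S$. Then there is an exact generalized 2-form $\beta$ with $\beta\leq\Phi$ on $E_\varepsilon$.
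\end{prp}

To obtain connected curves, we use the following lemma, proved in Section \ref{smoothing_sec}.

\begin{lmm}\label{join_lmm}
An $\varepsilon$-curve with connected image can be turned into a connected $\varepsilon$-curve in the same integral homology class by removing and inserting pieces of arbitrarily small area.
\end{lmm}

Proposition \ref{key_prp} does not presuppose that any $\varepsilon$-curve exists. It implies that there are many.

\begin{lmm}\label{exist_lmm}
For every $\varepsilon$, each finite subset of $X$ lies on an $\varepsilon$-curve with connected image.
\end{lmm}

\begin{proof}
Suppose the union of all $\varepsilon/2$-curves is not dense. Take a nonzero continuous function $\chi\geq0$ on $X$ that vanishes on this union, and regard it as a function on $G$. Proposition \ref{key_prp} gives an exact $\beta$ with $\beta\leq-\chi$ on $E_{\varepsilon/2}$. Then $-\beta$ contradicts Lemma \ref{positive_lmm}, so the union is dense. If $q$ is close enough to $p$, then $F_{p-q}$ carries every $\varepsilon/2$-curve through $q$ to an $\varepsilon$-curve through $p$. Hence every point lies on an $\varepsilon$-curve.\\

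Call two points equivalent if they lie on an $\varepsilon$-curve with connected image. Let $S$ be a connected $\varepsilon$-curve through $p$, and fix a ball about $p$ that does not contain $S$. A $C^1$-small diffeomorphism supported in this ball moves $p$ to any sufficiently close point, and moves $S$ to an $\varepsilon$-curve which meets $S$. The equivalence classes are therefore open, so there is only one.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem \ref{main_thm}}}}]
By compactness, a taming form has a positive lower bound on $G_\varepsilon$ for small $\varepsilon$, so (a) implies (b). Since $\varepsilon$-curves exist by Lemma \ref{exist_lmm}, (b) implies (c).\\

Assume (c), and let $\Omega_0$ be a smooth representative of $h$. By Proposition \ref{key_prp} with $\Phi=\Omega_0$, there is an exact $\beta$ such that $\Omega_0-\beta\geq0$ on $E_\varepsilon$. The generalized form $\Omega_0-\beta$ represents $h$ and is thus nonzero. Lemma \ref{positive_lmm} gives (a).\\

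The inequalities in (b) and (c) can be checked on components and pass to $C^1$-limits. If $2n\geq6$, every immersion of a closed surface is a $C^1$-limit of embeddings. This proves the last claim.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Corollary \ref{dichotomy_crl}}}}]
Suppose $J$ is not tamed. By Theorem \ref{main_thm}, the convex cone generated by the classes of $\varepsilon$-curves lies in no closed half-space, so it is all of $H_2(X,\R)$. Choose $\varepsilon$-curves $S_1,\ldots,S_l$ whose classes generate it as a cone. By Lemma \ref{exist_lmm}, there is an $\varepsilon$-curve $S_0$ with connected image meeting every component of every $S_i$. Let $A\in H_2(X,\Z)$. Modulo torsion, $A-[S_0]$ is a combination of $[S_1],\ldots,[S_l]$ with nonnegative rational coefficients. Hence
$$kA=k[S_0]+k_1[S_1]+\dots+k_l[S_l]\in H_2(X,\Z)$$
for some integers $k>0$ and $k_i\geq0$. The right side is the class of an $\varepsilon$-curve with connected image, so Lemma \ref{join_lmm} proves the first claim. The second follows from the case $A=0$ and from (\ref{area_eqn}).
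\end{proof}

\begin{proof}[{\bf{\emph{Proof of Corollary \ref{closing_crl}}}}]
Every $J$ has connected $\varepsilon$-curves for all $\varepsilon$ by Lemma \ref{exist_lmm}. If $J$ is not tamed, they can be chosen null-homologous by Corollary \ref{dichotomy_crl}. Perturb them to be embedded and apply Lemma \ref{perturb_lmm}. Conversely, the tamed structures form a $C^0$-open set, and none of them has a null-homologous curve.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem \ref{sharp_thm}}}}]
Each $\varepsilon$-curve is an $\varepsilon'$-curve for some $\varepsilon'<\varepsilon$. Integrating $\Omega$ over it and letting $C'$ tend to $C$ gives (\ref{area_eqn}). Conversely, if (\ref{area_eqn}) holds and $\Omega_0$ represents $h$, then Proposition \ref{key_prp} applies to $\Phi=\Omega_0-1/C$. By Lemma \ref{reg_lmm}, the resulting $\beta$ satisfies $R_\delta\beta\leq\Omega_0-1/C'$ on $G_{\varepsilon'}$ for small $\delta$. Take $\Omega=\Omega_0-R_\delta\beta$.
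\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem \ref{approx_thm}}}}]
Let $\mu_S$ be the measure $\Phi\mapsto\int_S\Phi$ on $G$. Let $\mathcal C$ be the weak-$*$ closure of the set of all $c\mu_S$, where $c>0$ and $S$ is an $\varepsilon$-curve. It is nonempty, and it is a convex cone because a disjoint union of immersions is an immersion. If $\mu\notin\mathcal C$, the Hahn--Banach Theorem gives $\Phi\in C^0(G)$ which is nonnegative on $\mathcal C$ and has $\int\Phi\,\d\mu<0$. Choose $\varepsilon'<\varepsilon$ with $\supp(\mu)\subset G_{\varepsilon'}$. For every $\eta>0$, Proposition \ref{key_prp} and Lemma \ref{reg_lmm} give a smooth exact form which is at most $\Phi+\eta$ on $G_{\varepsilon'}$. Thus $\int(\Phi+\eta)\,\d\mu\geq0$ for all $\eta>0$, a contradiction. So $\mu\in\mathcal C$.\\

Given an $\varepsilon$-curve $S$, take an $\varepsilon$-curve $S_0$ with connected image meeting all components of $S$. Applying Lemma \ref{join_lmm} to the union of $S_0$ and $k$ copies of $S$, we obtain connected $\varepsilon$-curves $S'_k$ with $k^{-1}\mu_{S'_k}\to\mu_S$. They can be perturbed to be embedded if $2n\geq6$. The weak-$*$ topology on finite positive measures on $G$ is metrizable, so the first claim follows.\\

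A complex cycle $T$ satisfies $|T(\alpha)|\leq T(\omega)\max_{\{\KD=0\}}|\alpha|$ for all 2-forms $\alpha$. By the Hahn--Banach and Riesz Theorems, it is represented by a signed measure $\mu$ on $\{\KD=0\}$ of total variation at most $T(\omega)$. As $\int1\,\d\mu=T(\omega)$, this measure is positive. Apply the first claim for each $\varepsilon$ and take a diagonal sequence.
\end{proof}

\section{Smoothing of Cycles}\label{smoothing_sec}

We now smooth piecewise linear surfaces without letting their tangent planes leave $G_\varepsilon$. Convexity takes care of the edges. The link of a vertex can be a long and complicated loop, and we deal with it first.\\

Let $\omega_0$ be the standard form on $\C^n$. A smooth loop $\gamma:\R/2\pi\Z\lra\C^n$ is \textit{admissible} if
$$\omega_0(\gamma,\gamma')>(1-\varepsilon)|\gamma\wedge\gamma'|.$$
This says that the cone $(\rho,\phi)\mapsto\rho\gamma(\phi)$ is immersed for $\rho>0$, with defect less than $\varepsilon$.

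\begin{lmm}\label{loop_lmm}
Every admissible loop is smoothly homotopic through admissible loops to a loop $\phi\mapsto e^{im\phi}w_0$, where $m\geq1$ is an integer and $|w_0|=1$.
\end{lmm}

\begin{proof}
Write $1-\varepsilon=\cos\theta$ with $0<\theta\leq\pi/2$. A nowhere zero loop is admissible exactly when the component of $\gamma'$ orthogonal to $\gamma$ is nonzero and makes an angle less than $\theta$ with $i\gamma$. In particular, it is admissible if
\begin{equation}\label{loop_eqn}
|\gamma'-i\gamma|<|\gamma|\sin\theta.
\end{equation}
Admissibility is preserved under multiplication by positive functions and under oriented reparametrization. We may thus assume $|\gamma|=1$ and allow any period. Parametrize $\gamma$ so that $\gamma'$ is the orthogonal projection of $i\gamma$ to the tangent line of the loop. Then (\ref{loop_eqn}) holds. After a slight rescaling of the parameter, we may also assume that the period $L$ satisfies $e^{iL}\neq-1$.\\

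The path $w(\phi):=e^{-i\phi}\gamma(\phi)$, $0\leq\phi\leq L$, runs in $S^{2n-1}$ from $w_0:=\gamma(0)$ to $e^{-iL}w_0$ with speed less than $\sin\theta$. After a $C^1$-small perturbation away from its endpoints, it misses $-w_0$. Let $\kappa<\sin\theta$ bound its speed. For $0\leq t\leq L$, replace $w|_{[0,t]}$ by the unique minimizing geodesic from $w_0$ to $w(t)$, with constant speed, and call the resulting path $w^t$. These paths are $\kappa$-Lipschitz, depend continuously on $t$, and have the same endpoints. Hence $\gamma_t(\phi):=e^{i\phi}w^t(\phi)$ is a continuous family of Lipschitz loops with
$$|\gamma_t|=1\qquad\textnormal{and}\qquad|\gamma_t'-i\gamma_t|\leq\kappa\quad\textnormal{almost everywhere}.$$
The geodesic $w^L$ has the form $e^{ic\phi}w_0$ with $|c|\leq\kappa<1$. So $\gamma_L(\phi)=e^{i(1+c)\phi}w_0$ and $(1+c)L=2\pi m$ for an integer $m\geq1$.\\

Extend the family to be constant in $t$ outside $[0,L]$ and mollify it in $(t,\phi)$. This preserves the inequality $|\gamma_t'-i\gamma_t|\leq\kappa$ and keeps $|\gamma_t|$ close to $1$, so the new loops satisfy (\ref{loop_eqn}). The ends of the new family are $C^1$-close to the smooth loops $\gamma$ and $\gamma_L$, and we join them to these linearly.
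\end{proof}

In the rest of this section, a chart centered at $p\in X$ is always one whose differential at $p$ is a unitary isomorphism onto $\C^n$.

\begin{lmm}\label{cone_lmm}
Let $f(\rho,\phi)$ be a smooth map from $[0,\rho_0)\times\R/2\pi\Z$ to such a chart, with $f(0,\cdot)=0$. Let $\gamma_t$, $0\leq t\leq1$, be a smooth family of admissible loops with $\gamma_0=\partial_\rho f(0,\cdot)$. For all small $\sigma>0$, the map $f$ can be changed smoothly on $\{0<\rho<\sigma\}$ so that there it is an immersion of area $O(\sigma^2)$ with tangent planes in $G_\varepsilon$, and so that it equals $\rho\gamma_1(\phi)$ for $\rho$ near $0$.
\end{lmm}

\begin{proof}
Let $\chi$ be a cutoff function that vanishes on $[0,1/2]$ and equals $1$ near $1$. Let $\tau:\R\lra[0,1]$ be smooth, equal to $0$ on $[-1,\infty)$ and to $1$ near $-\infty$, with $|\tau'|\leq\eta$. Replace $f$ by
$$\widetilde f(\rho,\phi):=\rho\,\gamma_{\tau(\log(\rho/\sigma))}(\phi)+\chi(\rho/\sigma)\big(f(\rho,\phi)-\rho\gamma_0(\phi)\big).$$
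For $0<\rho<\sigma$, we have $\widetilde f=O(\sigma)$ and
$$\big(\partial_\rho\widetilde f,\ \rho^{-1}\partial_\phi\widetilde f\,\big)=\big(\gamma_\tau,\gamma'_\tau\big)+O(\eta+\sigma).$$
The pairs $(\gamma_t(\phi),\gamma_t'(\phi))$ form a compact subset of the fiber of the open set $E_\varepsilon$ over $p$. The lemma follows by taking $\eta$ and $\sigma$ small.
\end{proof}

For a set $Y$, let $C_1(Y)$ be the real vector space generated by symbols $[p,q]$ with $p,q\in Y$, subject only to $[q,p]=-[p,q]$. A \textit{triangle} in $Y$ is an ordered triple $\Delta=[p_0,p_1,p_2]$ of distinct points. Its boundary is
$$\partial\Delta:=[p_0,p_1]+[p_1,p_2]+[p_2,p_0]\in C_1(Y).$$
A triangle $\Delta$ in $X$ spans an oriented affine triangle in $\R^N$. We call $\Delta$ \textit{admissible} if this closed affine triangle is nondegenerate, lies in the domain of $\pi$, and is immersed by $\pi$ with tangent planes in $G_\varepsilon$. In that case, $\int_\Delta\Phi$ denotes the integral over the immersed triangle. Admissible triangles form an open subset of $X^3$, on which $\int_\Delta\Phi$ is continuous.

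\begin{lmm}\label{smoothing_lmm}
Let $\Delta_1,\ldots,\Delta_k$, $k\geq1$, be admissible triangles, not necessarily distinct, such that $\sum\partial\Delta_i=0$. For every $\Phi\in C^0(G)$, there are $\varepsilon$-curves $S$ with $\int_S\Phi$ arbitrarily close to $\sum\int_{\Delta_i}\Phi$.
\end{lmm}

\begin{proof}
We begin as in \cite[Lemma 4.2]{Cat}. Take a Euclidean equilateral triangle of side $1$ for each~$\Delta_i$. Since $\sum\partial\Delta_i=0$, the sides labeled $[p,q]$ can be matched bijectively with those labeled $[q,p]$. Gluing the matched sides gives a closed oriented surface $\Sigma$, which is flat away from its vertices. There is a continuous map $\ell:\Sigma\lra\R^N$, affine on each triangle, such that $\pi\circ\ell$ parametrizes the immersed triangles $\Delta_i$.\\

\textit{Edges.} On the two triangles adjacent to an edge, take oriented Euclidean coordinates $(x,y)$ in which the edge is $[0,1]\times\{0\}$. Then $\ell=\ell_-+\max(y,0)\,b$, with $\ell_-$ affine and $b\in\R^N$. Let $\psi$ be a smooth convex function with $\psi(y)=\max(y,0)$ for $|y|\geq1$. Let $\tau$ be a smooth positive function on $(0,1)$, equal to $x$ near $0$ and to $1-x$ near $1$. On the region $|y|\leq\delta\tau(x)$, replace $\ell$ by
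$$\ell_\delta:=\ell_-+\delta\tau(x)\,\psi\Big(\frac{y}{\delta\tau(x)}\Big)\,b.$$
For small $\delta$, the regions belonging to different edges are disjoint, and their total area is $O(\delta)$. On each region,
$$\ell_\delta=\ell(x,0)+O(\delta),\qquad\partial_x\ell_\delta=\partial_x\ell_-+O(\delta),\qquad\partial_y\ell_\delta=\partial_y\ell_-+cb,$$
where $c=\psi'(y/(\delta\tau(x)))\in[0,1]$. The pairs
$$\big(\d\pi_{\ell(x,0)}(\partial_x\ell_-),\ \d\pi_{\ell(x,0)}(\partial_y\ell_-+cb)\big),\qquad x,c\in[0,1],$$
lie in $E_\varepsilon$ for $c=0,1$ by admissibility, and so for all $c$ by convexity. Therefore, for small $\delta$, the map $f:=\pi\circ\ell_\delta$ is smooth away from the vertices, and $\d f$ sends all oriented orthonormal frames into a compact subset of $E_\varepsilon$.\\

\textit{Vertices.} Near a vertex with image $p$, let $\rho$ be the distance to the vertex and let $\phi\in\R/2\pi\Z$ be proportional to the angle. By the choice of $\tau$, the map $\ell_\delta-p$ is homogeneous of degree $1$ in $\rho$. Hence $f$ is smooth in $(\rho,\phi)$ up to $\rho=0$. By the previous paragraph, the loop $\partial_\rho f(0,\cdot)$ is admissible. Lemmas \ref{loop_lmm} and \ref{cone_lmm} allow us to change $f$ so that, near the vertex,
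$$f=\rho e^{im\phi}w_0=z^mw_0,\qquad\textnormal{where }z:=\rho^{1/m}e^{i\phi}.$$
Use $z$ to extend the smooth structure of $\Sigma$ over the vertex. Choose $w_1\in\C^n$ not in $\C w_0$ and a cutoff function $\chi$ with small support, equal to $1$ near $z=0$. Replace $z^mw_0$ by
$$z^mw_0+c\,\chi(z)\,z\,w_1,$$
with $c>0$ small. Near $z=0$, where $\chi=1$, this is a holomorphic immersion into $\C^n$ with image close to the center of the chart, so its tangent planes lie in $G_\varepsilon$. On the remaining compact annulus, it is a $C^1$-small perturbation of such an immersion.\\

The result is an $\varepsilon$-curve. All the pieces removed and inserted have arbitrarily small area, and $\Phi$ is bounded.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Lemma \ref{join_lmm}}}}]
Choose finitely many points of $X$ such that the curve becomes connected when all of its branches through each of them are joined. Let $p$ be one of these points. In polar coordinates on a branch through $p$, the loop $\partial_\rho f(0,\cdot)$ is $u\cos\phi+v\sin\phi$ for some $(u,v)\in E_\varepsilon$. Moving $v$ linearly to $iu$ and then moving $u$ deforms it through admissible loops to $e^{i\phi}w_0$, for any chosen unit vector $w_0$. By Lemma \ref{cone_lmm}, we can therefore arrange that the branches agree near $p$ with distinct complex lines in $\C^2\subset\C^n$.\\

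The union of these lines is the zero set of a homogeneous polynomial $Q$ on $\C^2$ without repeated factors. Replace it by $\{Q=c\chi\}$, where $\chi$ is a cutoff function with small support, equal to $1$ on a ball about $0$, and $c>0$ is small. Inside this ball, we obtain the Milnor fiber of $Q$, which is a smooth connected complex curve of small area. Outside it, we obtain a $C^1$-small perturbation of the lines. All the changes take place in coordinate balls, so they preserve the homology class.
\end{proof}

\section{Construction of Forms}\label{forms_sec}

Throughout this section, $\Phi$ satisfies the hypothesis of Proposition \ref{key_prp}. We first find a discrete substitute for a primitive of $\beta$. A linear functional on $C_1(Y)$ is the same thing as an antisymmetric function $a$ on $Y\times Y$, and we write
$$\partial^*a(p_0,p_1,p_2):=a(p_0,p_1)+a(p_1,p_2)+a(p_2,p_0).$$

\begin{lmm}\label{farkas_lmm}
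For every compact set $\mathcal K$ of admissible triangles and every $\eta>0$, there is a bounded antisymmetric Borel function $a$ on $X\times X$ such that $\partial^*a(\Delta)\leq\int_\Delta\Phi+\eta$ for all $\Delta\in\mathcal K$.
\end{lmm}

\begin{proof}
Choose a Borel map $P:X\lra X$ with finite image $Y$, so close to the identity that it sends every triangle in $\mathcal K$ to an admissible triangle and changes $\int_\Delta\Phi$ by less than $\eta$. Let $\Delta_1,\ldots,\Delta_k$ be the admissible triangles with vertices in $Y$. We claim that
$$c_i\geq0,\quad\sum c_i\,\partial\Delta_i=0\qquad\Longrightarrow\qquad\sum c_i\int_{\Delta_i}\Phi\geq0.$$
For integers $c_i$, this follows from Lemma \ref{smoothing_lmm} and the hypothesis on $\Phi$. The conditions on the left define a rational polyhedral cone, so the claim follows in general. By Farkas' Lemma, there is a linear functional $a_0$ on $C_1(Y)$ with $a_0(\partial\Delta_i)\leq\int_{\Delta_i}\Phi$ for all $i$. Take $a(p,q)=a_0(P(p),P(q))$.
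\end{proof}

Lemma \ref{farkas_lmm} bounds $\partial^*a$ only from above, and only on nearly complex triangles. The next lemma is what allows us to control it on all others. Call a triangle in $\C^n$ \textit{complex} if it is nondegenerate and positively oriented in an affine complex line. Call it \textit{standard} if it is complex with all sides of length~$1$, and \textit{$\eta$-standard} if it is obtained from a standard triangle by moving each vertex by less than $\eta$.

\begin{lmm}\label{span_lmm}
Let $0<\eta<1/2$. For every triangle $\Delta$ in $\C^n$, there are finitely many $\eta$-standard triangles $\Delta_i$, real numbers $c_i$, and complex triangles $\Delta'_l$ such that
\begin{equation}\label{span_eqn}
\partial\Delta=\sum_ic_i\,\partial\Delta_i+\sum_l\partial\Delta'_l\ \in C_1(\C^n).
\end{equation}
\end{lmm}

\begin{proof}
If $[p,q,o]$ is a complex triangle, then $[p,q]=\partial[p,q,o]+[p,o]+[o,q]$. When $0<|p-q|<2$, we can choose $o$ so that the two new edges have length $1$. When $|p-q|\geq2$, we choose it so that they have length $|p-q|/\sqrt2$ and repeat. Thus $\partial\Delta=\sum\partial\Delta'_l+Z$, where $Z$ is a closed path of edges of length $1$. By linear algebra, it remains to show that $a(Z)=0$ whenever $a$ is antisymmetric and $\partial^*a$ vanishes on all $\eta$-standard triangles.\\

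Let $A(z)$ be the open $\eta$-neighborhood of the unit sphere centered at $z$, and let $|z'-z|<\eta$. If $[x_0,y,z]$ is standard and $|x-x_0|<\eta$, then $\partial^*a(x,y,z)=\partial^*a(x,y,z')=0$. Subtracting gives
$$a(x,z')-a(x,z)=a(y,z')-a(y,z).$$
So the left side is a locally constant function of $x$ on the connected set $A(z)$. Denote its value by $f(z,z')$. If $z,z',z''$ are at mutual distances less than $\eta$, then taking $x$ with $|x-z|=1$ shows that
$$f(z,z')+f(z',z'')=f(z,z'').$$
As $\C^n$ is simply connected, summing $f$ along finely subdivided paths defines a function $b$ with $f(z,z')=b(z')-b(z)$. Replace $a(p,q)$ by $a(p,q)-b(q)+b(p)$, which does not change $a(Z)$. Now $a(x,z')=a(x,z)$ whenever $x\in A(z)$ and $|z'-z|<\eta$. By antisymmetry, the same holds with the two arguments exchanged. Therefore, $a$ is locally constant on the connected space $\{(x,z):|x-z|=1\}$. Being antisymmetric, it vanishes there, and $a(Z)=0$.
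\end{proof}

We now let the triangles shrink. Let $K_1\subset K_2\subset\cdots$ be compact subsets of $E_\varepsilon$ whose interiors cover it. For $(x,u,v)\in K_j$ and small $r>0$, the triangle $\Delta=[x,\exp_xru,\exp_xrv]$ is admissible, and $r^{-2}\int_\Delta\Phi$ tends to $\frac12\Phi(u,v)$ uniformly on $K_j$ as $r\to0$. By Lemma \ref{farkas_lmm}, there are thus numbers $r_j\to0$ and bounded antisymmetric Borel functions $a_j$ such that the functions
$$B_j(x,u,v):=r_j^{-2}\,\partial^*a_j(x,\exp_xr_ju,\exp_xr_jv)$$
on $TX\oplus TX$ satisfy
\begin{equation}\label{upper_eqn}
B_j\leq\tfrac12\Phi+\tfrac1j\quad\textnormal{on }K_j.
\end{equation}
They are antisymmetric in $(u,v)$. We study them on the open set
$$E:=\big\{(u,v)\in TX\oplus TX:u\neq0,\ v\neq0,\ u\neq\pm v\big\},$$
which contains $E_\varepsilon$ and has connected fibers. All integrals are taken with respect to the measures induced by the metric.\\

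The \textit{shape} of a triangle $[p_0,p_1,p_2]$ in $T_xX$ is $(x,p_1-p_0,p_2-p_0)$. We use the following change of variables twice. Let $V$ be an open subset of $TX^{\oplus k}$, with points $(x,u_1,\ldots,u_k)$. Let $p_0,p_1,p_2$ be fixed real linear combinations of $u_1,\ldots,u_k$ such that the shape of $\Delta=[p_0,p_1,p_2]$ defines a submersion $\Theta:V\lra E$. Define a function on $V$ by
$$B_j^\Delta:=r_j^{-2}\,\partial^*a_j(\exp_xr_jp_0,\exp_xr_jp_1,\exp_xr_jp_2).$$
On each compact subset of $V$ and for large $j$, we have $B_j^\Delta=B_j\circ\Theta_j$, where
$$\Theta_j:=\big(x',\ r_j^{-1}\exp_{x'}^{-1}\exp_xr_jp_1,\ r_j^{-1}\exp_{x'}^{-1}\exp_xr_jp_2\big),\qquad x':=\exp_xr_jp_0.$$
These maps converge to $\Theta$ with all derivatives on compact sets. Hence, for every test density $\zeta$ on~$V$, integration along the fibers gives
\begin{equation}\label{change_eqn}
\int_VB_j^\Delta\,\zeta=\int_EB_j\,\Theta_{j*}\zeta,\qquad\Theta_{j*}\zeta\lra\Theta_*\zeta\quad\textnormal{uniformly},
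\end{equation}
and the supports of $\Theta_{j*}\zeta$ eventually lie in any given neighborhood of $\Theta(\supp(\zeta))$.\\

The shapes of the $\eta$-standard triangles in the Hermitian spaces $T_xX$ form an open subset of $TX\oplus TX$. Fix $\eta<1/2$ so small that its closure $W$ is a compact subset of $E_\varepsilon$, and set
$$M_j:=1+\int_W|B_j|.$$

\begin{lmm}\label{bound_lmm}
The sequence $B_j/M_j$ is bounded in $L^1$ on every compact subset of $E$.
\end{lmm}

\begin{proof}
Fix $(x,u_1,u_2)\in E$ and apply Lemma \ref{span_lmm} to $\Delta=[0,u_1,u_2]$ in $T_xX$. Let $0,u_1,\ldots,u_k$ be the distinct points occurring as vertices in (\ref{span_eqn}). Now let $(x,u_1,\ldots,u_k)$ vary in a small open subset $V$ of $TX^{\oplus k}$. The identity (\ref{span_eqn}) is formal in the vertices, so on $V$ we have
$$B_j(x,u_1,u_2)=\sum_ic_iB_j^{\Delta_i}+\sum_lB_j^{\Delta'_l}.$$
Each triangle has three distinct vertices among $0,u_1,\ldots,u_k$, so its shape is a submersion on $V$. If $V$ is small, the shapes of the $\Delta_i$ stay in a compact subset of the interior of $W$, and those of the $\Delta'_l$ stay in a compact subset of $E_\varepsilon$. By (\ref{upper_eqn}), the second sum is bounded above by a constant $C>0$ for large $j$. Hence
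$$\max\big(B_j(x,u_1,u_2),0\big)\leq\sum_i|c_i|\,\big|B_j^{\Delta_i}\big|+C.$$
Integrate this against a nonnegative test density that is positive at the chosen point of $V$, and use (\ref{change_eqn}) with $|B_j|$ in place of $B_j$. It follows that the positive part of $B_j$ has integral $O(M_j)$ near the chosen point of $E$. Antisymmetry gives the same bound for the negative part.
\end{proof}

After passing to a subsequence, $B_j/M_j$ converges weakly to a signed Radon measure $B$ on $E$, and $1/M_j$ converges to some $\kappa\in[0,1]$. We regard $B$ as a generalized function and define
$$\beta(x,u,v):=B(x,u,v)+B(x,-u,-v).$$
By (\ref{upper_eqn}),
\begin{equation}\label{limit_eqn}
B\leq\tfrac12\kappa\Phi\qquad\textnormal{and}\qquad\beta\leq\kappa\Phi\qquad\textnormal{on }E_\varepsilon.
\end{equation}

\begin{lmm}\label{bilinear_lmm}
The generalized function $\beta$ is the restriction to $E$ of a generalized 2-form.
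\end{lmm}

\begin{proof}
For $p,q,w\in T_xX$, consider the parallelogram
$$Q(p,q):=[p,q,p+w]+[q+w,p+w,q].$$
Its two triangles have shapes $\pm(q-p,w)$, and its boundary is
$$[p,q]+[q,q+w]-[p+w,q+w]-[p,p+w].$$
Therefore, the surface of the prism,
$$Q(0,u)+Q(u,u+v)-Q(0,u+v)-[0,u,u+v]+[w,u+w,u+v+w],$$
has zero boundary, and the corresponding signed sum of eight functions $B_j^\Delta$ vanishes. Let $V\subset TX^{\oplus3}$ be the open set of $(u,v,w)$ on which all eight shapes lie in $E$. Each shape is a submersion on~$V$. By (\ref{change_eqn}) and Lemma \ref{bound_lmm}, each $B_j^\Delta/M_j$ converges weakly to the pullback of $B$ by the shape of~$\Delta$. The last two triangles have the same shape, so their contributions cancel. We obtain
\begin{equation}\label{additive_eqn}
\beta(x,u,w)+\beta(x,v,w)=\beta(x,u+v,w)\qquad\textnormal{on }V.
\end{equation}

Work in a local trivialization of $TX$. Every point of $E$ has the form $(x,u+v,w)$ for some point of $V$. Differentiating (\ref{additive_eqn}) once in $u$ and once in $v$ thus shows that all second derivatives of $\beta$ in its first vector argument vanish on $E$. By antisymmetry, the same is true for the second argument, so all third derivatives along the fibers vanish. As the fibers of $E$ are connected, $\beta$ is a polynomial in the fiber variables whose coefficients are distributions in $x$. Then (\ref{additive_eqn}) holds identically, and this polynomial is bilinear and antisymmetric.
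\end{proof}

\begin{lmm}\label{exact_lmm}
The generalized 2-form $\beta$ is exact.
\end{lmm}

\begin{proof}
We convert $a_j$ into a smooth 1-form by a continuous version of Whitney's map from cochains to forms \cite{Whitney}. Let $\psi_1$ and $\psi_2$ be smooth radial functions on $\R^{2n}$ with integral $1$, supported in $\{1<|u|<2\}$ and $\{3<|u|<4\}$, respectively. They define functions on each $T_xX$. For large $j$ and $r=r_j$, define smooth kernels $k_1,k_2$ on $X\times X$ by
$$\int_Xf(y)\,k_i(x,y)\,\d y=\int_{T_xX}f(\exp_xru)\,\psi_i(u)\,\d u.$$
Thus, $k_i(x,y)$ is $r^{-2n}\psi_i(r^{-1}\exp_x^{-1}y)$ times a smooth positive function near the diagonal that does not depend on $r$. Since $\psi_i$ is radial, the first variation formula for the distance gives
\begin{equation}\label{kernel_eqn}
\d_xk_i(x,y)\,\d y=\big(-r^{-1}\d\psi_i(u)+O(1)\big)\,\d u\qquad\textnormal{at }y=\exp_xru.
\end{equation}
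Here $\d\psi_i(u)\in T_x^*X$, and the error term is supported in $\supp(\psi_i)$. Let
$$\alpha_j(x):=\iint a_j(y,z)\,k_1(x,y)\,\d_xk_2(x,z)\,\d y\,\d z.$$
Because $\int\d_xk_i(x,y)\,\d y=0$, we may add $a_j(x,y)+a_j(z,x)$ to $a_j(y,z)$ in the formula for $\d\alpha_j$. Together with (\ref{kernel_eqn}), this gives
\begin{align*}
\d\alpha_j(x)&=\iint\partial^*a_j(x,y,z)\,\d_xk_1(x,y)\wedge\d_xk_2(x,z)\,\d y\,\d z\\
&=\iint B_j(x,u,v)\big(\d\psi_1(u)\wedge\d\psi_2(v)+O(r_j)\big)\,\d u\,\d v.
\end{align*}
The last integrand is supported in a fixed compact subset of $E$, and $\d\psi_1(u)\wedge\d\psi_2(v)$ is invariant under $(u,v)\mapsto(-u,-v)$. By Lemma \ref{bound_lmm}, the exact forms $\d\alpha_j/M_j$ therefore converge weakly to
$$\frac12\iint\beta(x,u,v)\,\d\psi_1(u)\wedge\d\psi_2(v)\,\d u\,\d v.$$
In orthonormal coordinates on $T_xX$, we have $\int u^l\,\partial_m\psi_i\,\d u=-\delta^l_m$. Since $\beta$ is bilinear and antisymmetric, the limit equals $\beta$.
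\end{proof}

\begin{proof}[{\bf{\emph{Proof of Proposition \ref{key_prp}}}}]
If $\kappa>0$, then $\beta/\kappa$ has the required properties by (\ref{limit_eqn}) and Lemmas \ref{bilinear_lmm} and \ref{exact_lmm}. Suppose $\kappa=0$, so that $M_j\to\infty$. Let $\chi\geq0$ be a smooth function with compact support in $E_\varepsilon$, equal to $1$ on $W$. By (\ref{upper_eqn}), there is a constant $C$ with $B_j\leq C-|B_j|$ on $\supp(\chi)$ for large $j$. Hence
$$\int\chi B=\lim_{j\to\infty}\frac1{M_j}\int\chi B_j\leq\lim_{j\to\infty}\frac1{M_j}\Big(C\int\chi-(M_j-1)\Big)=-1.$$
By (\ref{limit_eqn}), $B\leq0$ on $E_\varepsilon$, and so $\beta\leq B\leq0$ there. Thus $-\beta$ is nonzero, exact, and nonnegative on $E_\varepsilon$. This contradicts Lemma \ref{positive_lmm}.
\end{proof}

\section{Embedded Curves in Dimension Four}\label{four_sec}

It remains to prove Theorem \ref{four_thm}. If $H^2(X,\R)=0$, the adjunction inequality forces a simple pseudoholomorphic curve to have genus at most $1$. Such a curve lifts to a covering of $X$ with abelian fundamental group. We construct $(X,J)$ so that each of these coverings carries an exact form that is positive on $G_\varepsilon$.\\

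Let $q=(1+\sqrt5)/2$, and let $\Lambda\subset\R^2$ be the lattice generated by $(1,1)$ and $(q,-q^{-1})$. It is preserved by $(x,y)\mapsto(qx,-q^{-1}y)$. Let $\Gamma$ be the group acting on $\R^4$, with coordinates $(x,y,s,t)$, generated by the translations in $\Lambda\times2\pi\Z\times\{0\}$ and by
$$\tau(x,y,s,t):=(qx,\ -q^{-1}y,\ -s,\ t+\log q).$$
The quotient $X:=\R^4/\Gamma$ is a $T^3$-bundle over the circle. Its monodromy has eigenvalues $q,-q^{-1},-1$ on $H_1(T^3,\R)$ and $-1,-q,q^{-1}$ on $H_2(T^3,\R)$. None of these is $1$, so $H^2(X,\R)=0$ by the Wang sequence.\\

Define 1-forms on $\R^4$ by
\begin{gather*}
\xi:=e^{-t}\d x,\qquad\zeta:=e^t\d y+\d s,\\
\lambda:=\cos s\,\xi+\sin s\,\zeta,\qquad\nu:=-\sin s\,\xi+\cos s\,\zeta.
\end{gather*}
The translations in $\Gamma$ preserve all of them. The map $\tau$ preserves $\d t,\xi,\lambda$ and changes the signs of $\d s,\zeta,\nu$. Let $J$ be the almost complex structure for which
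$$z_1:=\d t+i\lambda\qquad\textnormal{and}\qquad z_2:=\d s+i\nu$$
are complex linear, and let $\omega:=\d t\wedge\lambda+\d s\wedge\nu$. Both descend to $X$.

\begin{lmm}\label{cover_lmm}
There is $\varepsilon>0$ with the following property. For every abelian subgroup $H\subset\Gamma$, there is an $H$-invariant 1-form on $\R^4$ whose differential is positive on all planes of defect less than~$\varepsilon$.
\end{lmm}

\begin{proof}
From $\d\xi=-\d t\wedge\xi$ and $\d\zeta=\d t\wedge(\zeta-\d s)$, we find
\begin{align*}
\Omega&:=e^{-2t}\,\d(e^{2t}\lambda)=2\,\d t\wedge\lambda+\d\lambda\\
&\phantom{:}=(2-\cos2s)\,\d t\wedge\lambda+\d s\wedge\nu+\d t\wedge(\sin2s\,\nu-\sin s\,\d s).
\end{align*}
For every tangent vector $w\neq0$, it follows that
$$\Omega(w,Jw)\geq|z_1(w)|^2+|z_2(w)|^2-\sqrt2\,|z_1(w)|\,|z_2(w)|>0.$$
As $\Omega$ descends to $X$, it is positive on $G_\varepsilon$ for small $\varepsilon$. If $H$ preserves the coordinate $t$, then $e^{2t}\lambda$ is the required form.\\

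Otherwise, some element of $H$ shifts $t$ by $k\log q$ with $k\neq0$. It acts on the $y$-line by an affine map with linear part $(-q)^{-k}$, which has a unique fixed point $y_0$. Since $H$ is abelian, all of $H$ fixes~$y_0$. Put
$$v:=e^t(y-y_0),\qquad\alpha:=v^2\lambda+(2v\sin s-\cos s)\,\xi.$$
Each element of $H$ multiplies $v$ and $\sin s$ by the same sign, so $\alpha$ is $H$-invariant. We have
\begin{equation}\label{dv_eqn}
\d v=v\,\d t+\zeta-\d s,\qquad\d\alpha=v^2\,\Omega+O(1+|v|).
\end{equation}
Thus $\d\alpha$ is positive on complex lines where $|v|$ is large.\\

To correct it where $|v|$ is bounded, we use the $\Gamma$-invariant 1-form
$$\sigma:=e^t\sin s\,\d y+\cos s\,\d t,\qquad\d\sigma=(\sin s\,\d t+\cos s\,\d s)\wedge\zeta.$$
The two factors of $\d\sigma$ are the real and imaginary parts of $z_1\sin s+z_2\cos s$. Hence $\d\sigma$ is nonnegative on complex lines, and at each point it vanishes on exactly one of them. That line is spanned by
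$$w:=\cos s\,\partial_t-\sin s\,\partial_s+e^{-t}\sin s\,\partial_y\qquad\textnormal{and}\qquad Jw=e^t\partial_x.$$
The form $\alpha$ is invariant under translations in $x$, and $\alpha(\partial_x)=e^{-t}\psi$, where
$$\psi:=v^2\cos s+2v\sin s-\cos s.$$
By (\ref{dv_eqn}), $\d v(w)=v\cos s+\sin s$. Cartan's formula now gives
\begin{align*}
\d\alpha(w,Jw)&=e^t\,\d(e^{-t}\psi)(w)=\d\psi(w)-\psi\cos s\\
&=2(v\cos s+\sin s)^2-\sin s\,\big(-v^2\sin s+2v\cos s+\sin s\big)-\psi\cos s\\
&=v^2+1.
\end{align*}
So $\d\alpha$ is positive on the only complex line on which $\d\sigma$ vanishes.\\

In the coframe $(\d t,\lambda,\d s,\nu)$, both $J$ and $\omega$ are constant. The coefficients of $\d\alpha$ and $\d\sigma$ are functions of $(s,v)\in\R/2\pi\Z\times\R$, and these functions do not depend on $y_0$. By compactness on a bounded range of $v$, and by (\ref{dv_eqn}) outside it, there is $A>0$ such that $\d(\alpha+A\sigma)$ is positive on all complex lines. The coefficients of
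$$(1+v^2)^{-1}\,\d(\alpha+A\sigma)$$
extend continuously to the compact space $\R/2\pi\Z\times[-\infty,\infty]$, and at $v=\pm\infty$ they are those of $\Omega$. We obtain a compact family of forms that are positive on complex lines. They are therefore positive on all planes of defect less than some $\varepsilon>0$ independent of $H$. The required form is $\alpha+A\sigma$.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem \ref{four_thm}}}}]
Let $\varepsilon$ be as in Lemma \ref{cover_lmm}, and let $J'$ be so close to $J$ that all $J'$-complex lines lie in $G_\varepsilon$. Suppose $f:\Sigma\lra X$ is a nonconstant $J'$-holomorphic map from a closed connected Riemann surface. Every such map factors through a simple one \cite[Proposition 2.5.1]{MS}, so we may assume $f$ is simple. The adjunction inequality for simple curves in almost complex 4-manifolds \cite[Theorem 2.6.4]{MS} gives
$$\chi(\Sigma)\geq\big\langle c_1(TX,J'),f_*[\Sigma]\big\rangle-f_*[\Sigma]\cdot f_*[\Sigma].$$
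The right side is zero because $H^2(X,\R)=0$. So $\Sigma$ is a sphere or a torus, and $H:=f_*\pi_1(\Sigma)$ is abelian. Lift $f$ to $\R^4/H$. The exact form provided by Lemma \ref{cover_lmm} pulls back to a form on $\Sigma$ that is nonnegative, and positive wherever $\d f\neq0$. This contradicts Stokes' Theorem and proves the first claim. The second follows from the first and Lemma \ref{perturb_lmm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bangert} V.~Bangert, \textit{Minimal measures and minimizing closed normal one-currents}, Geom. Funct. Anal. 9 (1999), 413--427

\bibitem{BI} D.~Burago and S.~Ivanov, \textit{Gaussian images of surfaces and ellipticity of surface area functionals}, Geom. Funct. Anal. 14 (2004), 469--490

\bibitem{Cat} S.~Cattalani, \textit{Coarsely holomorphic curves and symplectic topology}, arXiv:2311.08467

\bibitem{deRham} G.~de~Rham, \textit{Differentiable Manifolds: Forms, Currents, Harmonic Forms}, Springer-Verlag, 1984

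\bibitem{DLY} A.~De~Rosa, Y.~Lei, and R.~Young, \textit{Construction of fillings with prescribed Gaussian image and applications}, arXiv:2401.10858

\bibitem{Don} S.~Donaldson, \textit{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705

\bibitem{GrSp} M.~Gromov, \textit{Spaces and questions}, Geom. Funct. Anal. (2000), Special Volume, Part I, 118--161

\bibitem{Mane} R.~Ma\~n\'e, \textit{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310

\bibitem{MS} D.~McDuff and D.~Salamon, \textit{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Colloquium Publications 52, AMS, 2012

\bibitem{RZ} R.~Rios-Zertuche, \textit{Polygonal approximations of closed parametric varifolds}, arXiv:1409.1205

\bibitem{Sullivan} D.~Sullivan, \textit{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255

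\bibitem{Whitney} H.~Whitney, \textit{Geometric Integration Theory}, Princeton University Press, 1957

\end{thebibliography}

\end{document}
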